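# On $m$-covers with no short integral subsum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=\{a_s+n_s\mathbb Z\}_{s=1}^k$ cover every integer at least $m$ times. Z. W. Sun conjectured that for any positive integers $m_1,\ldots,m_k$ there is a chain $\emptyset\ne I_1\subset\cdots\subset I_m\subseteq\{1,\ldots,k\}$ with $\sum_{s\in I_t}m_s/n_s\in\mathbb Z$ for every $t$. We disprove this for each $m\ge2$, even when $m_1=\cdots=m_k=1$. In fact, for any $\varepsilon>0$ there is a minimal $m$-cover in which every nonempty $I$ with $\sum_{s\in I}1/n_s\in\mathbb Z$ has more than $(1-\varepsilon)k$ elements. We also prove a corrected statement: if the moduli involve $r$ primes, then there is a chain of length at least $m-2(r-1)$. A loss linear in $r$ cannot be avoided.

*2020 Mathematics Subject Classification:* Primary 11B25; Secondary 11B75, 11D68.

## 1. Introduction

Write $a(n)$ for the residue class $a+n\mathbb Z$, where $a\in\mathbb Z$ and $n\ge1$. For a finite system
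$$A=\{a_s(n_s)\}_{s=1}^k,\tag{1.1}$$
let $w_A(x)$ be the number of indices $s$ with $x\in a_s(n_s)$. The system is an *$m$-cover* of $\mathbb Z$ if $w_A(x)\ge m$ for all $x\in\mathbb Z$. An $m$-cover is *exact* if $w_A$ is identically $m$, and *minimal* if no proper subsystem is an $m$-cover. See [G04, F13–F14] for background.

Given integer *weights* $m_1,\ldots,m_k$, we call a set $I\subseteq\{1,\ldots,k\}$ *integral* if
$$\sum_{s\in I}\frac{m_s}{n_s}\in\mathbb Z .$$
We speak of *unit weights* when all the $m_s$ equal $1$.

In 1989 M. Z. Zhang [Z89] found that every $1$-cover with unit weights has a nonempty integral set. Z. W. Sun [S92] showed that in an exact $m$-cover each $n\in\{0,\ldots,m\}$ equals $\sum_{s\in I}1/n_s$ for at least $\binom mn$ sets $I$. For an arbitrary $m$-cover with positive weights, he proved in [S96] that the sums $\sum_{s\in I}m_s/n_s$ take at least $m$ positive integer values. H. Pan and Sun [PS07] later obtained the best possible lower bound $2^m$ for the number of integral sets.

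The last two results would both follow from the next conjecture of Sun (cf. [S97, S99]).

**Conjecture 1.1.** *Let (1.1) be an $m$-cover of $\mathbb Z$ with positive weights $m_1,\ldots,m_k$. Then there is a strictly increasing chain*
$$\emptyset\ne I_1\subset I_2\subset\cdots\subset I_m\subseteq\{1,\ldots,k\}$$
*of integral sets.*

Taking successive differences, we see that a chain of length $t$ exists if and only if there are $t$ pairwise disjoint nonempty integral sets. So the conjecture holds whenever $A$ splits into $m$ covers. There are $m$-covers that do not split even into two covers [PS07, Example 1.1]. This does not decide the conjecture, because the classes indexed by an integral set need not cover $\mathbb Z$.

*Example* 1.1. Take the thirteen nonzero residue classes modulo $2,3,5,7$, together with
$$0(10),\qquad 0(14),\qquad 0(105),$$
and use unit weights. Each of the primes $2,3,5,7$ is coprime to at least one of $10,14,105$, so these sixteen classes form a $2$-cover. A nonempty integral set must use one of the three displayed classes. Also,
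$$\frac1{10}\equiv\frac12+\frac35,\qquad \frac1{14}\equiv\frac12+\frac47,\qquad \frac1{105}\equiv\frac23+\frac15+\frac17\pmod 1 .$$
Suppose that two nonempty integral sets are disjoint. If they use $0(10)$ and $0(14)$ respectively, then both need $1(2)$. If they use $0(10)$ and $0(105)$, then they need $2$ and $4$ of the four classes modulo $5$. If they use $0(14)$ and $0(105)$, then they need $3$ and $6$ of the six classes modulo $7$. Each case is impossible, so Conjecture 1.1 fails for $m=2$.

Conjecture 1.1 would give a nonempty integral set with at most $k/m$ elements. Our main result shows that, however large $m$ is, every nonempty integral set may have to use almost the whole system.

**Theorem 1.1.** *Let $m$ be a positive integer and let $0<\varepsilon<1$. There is a minimal $m$-cover (1.1) of $\mathbb Z$, with squarefree moduli, such that*
$$|I|>(1-\varepsilon)k$$
*for every nonempty $I\subseteq\{1,\ldots,k\}$ with $\sum_{s\in I}1/n_s\in\mathbb Z$.*

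**Corollary 1.1.** *For any integers $m,t\ge2$ there is a minimal $m$-cover of $\mathbb Z$ with unit weights in which any $t$ nonempty integral sets have a common element. In particular, no nonempty integral set is properly contained in another integral set, and Conjecture 1.1 is false for every $m\ge2$.*

*Proof.* Apply Theorem 1.1 with $\varepsilon=1/t$. The complements of $t$ nonempty integral sets contain fewer than $k$ indices in total, so the sets have a common element. If $\emptyset\ne I\subset J$ were distinct integral sets, then $I$ and $J\setminus I$ would be disjoint nonempty integral sets. $\square$

The covers in Theorem 1.1 involve many primes. This is necessary when $m$ is large, as the first part of our second theorem shows.

**Theorem 1.2.** (i) *Let (1.1) be an $m$-cover of $\mathbb Z$ with arbitrary integer weights, and suppose that $n_1\cdots n_k$ has exactly $r\ge1$ distinct prime divisors. Then there are at least $m-2(r-1)$ pairwise disjoint nonempty integral sets.*

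(ii) *For every $m\ge1$ there is an $m$-cover (1.1), with positive weights $m_s$ coprime to $n_s$, such that $n_1\cdots n_k$ has exactly $r=2m-1$ distinct prime divisors and any two nonempty integral sets intersect.*

*Remark* 1.1. In part (ii) the longest chain has length $1=m-(r-1)/2$. Thus the coefficient $2$ in part (i) cannot be replaced by a number less than $1/2$. We have not determined the best coefficient.

*Remark* 1.2. Our counterexamples are not exact. We do not know whether the conclusion of Conjecture 1.1 holds for all exact $m$-covers.

## 2. Proof of Theorem 1.1

Both of our constructions start from the following cover. Like [PS07, Example 1.1], it sorts the integers by how many of $r$ given primes divide them.

**Lemma 2.1.** *Let $p_1,\ldots,p_r$ be distinct primes, where $r\ge m\ge1$. Let $\mathcal T$ be the family of all $(m-1)$-element subsets of $\{1,\ldots,r\}$, and put*
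$$P_T=\prod_{i\notin T}p_i\qquad(T\in\mathcal T).$$
*Then the classes*
$$a(p_i)\quad(1\le i\le r,\ 0<a<p_i)\qquad\text{and}\qquad 0(P_T)\quad(T\in\mathcal T)\tag{2.1}$$
*form an $m$-cover of $\mathbb Z$.*

*Proof.* For $x\in\mathbb Z$ set $D(x)=\{i:\ p_i\nmid x\}$. The number of classes in (2.1) that contain $x$ is
$$|D(x)|+|\{T\in\mathcal T:\ D(x)\subseteq T\}|.\tag{2.2}$$
Let $j=|D(x)|$. If $j\ge m$, then (2.2) is at least $m$. If $j<m$, then it equals
$$j+\binom{r-j}{m-1-j}\ge j+\binom{m-j}{m-1-j}=m.\qquad\square$$

*Proof of Theorem* 1.1. Fix an integer $r\ge4m/\varepsilon$. Let $\mathcal T$ be as in Lemma 2.1, and put $M=|\mathcal T|$. We choose three groups of primes, recalling that the number of primes in $(X,2X]$ tends to infinity with $X$.

First choose an integer $X\ge rM$ and distinct primes $p_1,\ldots,p_r\in(X,2X]$. Define $P_T$ and $D(x)$ as above. Next, by the Chinese remainder theorem and Dirichlet's theorem, choose distinct primes $\ell_T>2X$ $(T\in\mathcal T)$ such that
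$$\ell_T\frac{P_T}{p_i}\equiv1\pmod{p_i}\qquad\text{for all } i\notin T.\tag{2.3}$$
Finally choose an integer $Y\ge\sum_{T\in\mathcal T}\ell_T$ and distinct primes $q_1,\ldots,q_r\in(Y,2Y]$. All the primes chosen are different.

Let $A=\{a_s(n_s)\}_{s=1}^k$ be the union of the systems
$$B_i=\{a(p_iq_i):\ 0\le a<p_iq_i,\ p_i\nmid a\}\qquad(1\le i\le r)$$
and
$$C_T=\{0(\ell_TP_T)\}\cup\{a(\ell_T):\ 0<a<\ell_T\}\qquad(T\in\mathcal T).$$
Its moduli are squarefree, and
$$k>\sum_{i=1}^r(p_i-1)q_i>rXY.\tag{2.4}$$

We first show that $A$ is a minimal $m$-cover. The members of $B_i$ partition the set of integers not divisible by $p_i$. The members of $C_T$ partition the set of those $x$ for which $\ell_T\nmid x$ or $D(x)\subseteq T$. Hence
$$w_A(x)=|D(x)|+|\{T\in\mathcal T:\ \ell_T\nmid x\ \text{ or }\ D(x)\subseteq T\}|.\tag{2.5}$$
This is at least (2.2), so $A$ is an $m$-cover by Lemma 2.1.

By the Chinese remainder theorem, each member of $B_i$ contains an integer $x$ such that $|D(x)|=m$ and every $\ell_T$ divides $x$. Similarly, each member of $C_T$ contains an integer $x$ such that $D(x)=T$ and $\ell_{T'}\mid x$ for all $T'\ne T$. In both cases (2.5) gives $w_A(x)=m$. So no class can be removed, and $A$ is minimal.

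Now let $I\subseteq\{1,\ldots,k\}$ be nonempty with $\sum_{s\in I}1/n_s\in\mathbb Z$. Suppose that $I$ selects $v_i$ members of $B_i$ and $b_T$ classes with modulus $\ell_T$. Let $\mathcal S$ be the set of those $T\in\mathcal T$ for which $I$ selects $0(\ell_TP_T)$. Then
$$\sum_{i=1}^r\frac{v_i}{p_iq_i}+\sum_{T\in\mathcal T}\frac{b_T}{\ell_T}+\sum_{T\in\mathcal S}\frac1{\ell_TP_T}\in\mathbb Z.\tag{2.6}$$
The prime $q_i$ divides only one denominator in (2.6). Therefore $v_i=q_iu_i$ for an integer $u_i$, and $0\le u_i\le p_i-1$.

For $i\notin T$, it follows from (2.3) that
$$\frac1{\ell_TP_T}-\frac1{p_i}=\frac{1-\ell_TP_T/p_i}{\ell_TP_T}$$
has reduced denominator prime to $p_i$. Thus (2.6) yields
$$u_i+d_i\equiv0\pmod{p_i},\qquad\text{where } d_i=|\{T\in\mathcal S:\ i\notin T\}|.\tag{2.7}$$

If $\mathcal S$ were empty, then all the $u_i$ would vanish by (2.7). Then (2.6) would give $\ell_T\mid b_T$, and hence $b_T=0$, for every $T$. This contradicts $I\ne\emptyset$. So we may fix some $T_0\in\mathcal S$.

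We count the classes that $I$ omits. If $i\notin T_0$, then $1\le d_i\le M<p_i$, and so $u_i=p_i-d_i$ by (2.7). In this case $I$ omits
$$(p_i-1-u_i)q_i=(d_i-1)q_i<2MY$$
members of $B_i$. For each of the $m-1$ indices $i\in T_0$, it omits at most $|B_i|\le4XY$ members of $B_i$. The systems $C_T$ have $\sum_T\ell_T\le Y$ members altogether. Since $rM\le X$, we obtain
$$k-|I|\le2rMY+4(m-1)XY+Y<4mXY.$$
Together with (2.4) this gives
$$k-|I|<\frac{4m}{r}\,k\le\varepsilon k,$$
as required. $\square$

## 3. Proof of Theorem 1.2

For an integer $d>1$, let $p(d)$ denote its least prime divisor.

**Lemma 3.1.** *If a positive integer $N$ has exactly $r\ge1$ distinct prime divisors, then*
$$\sum_{d\mid N,\ d>1}\frac{p(d)-1}{d}<2r-1.$$

*Proof.* Let $p_1<\cdots<p_r$ be the prime divisors of $N$. The divisors $d$ with $p(d)=p_i$ contribute less than
$$(p_i-1)\sum_{a\ge1}p_i^{-a}\prod_{j>i}\ \sum_{a\ge0}p_j^{-a}=\pr\!\!\!\!\phantom{}\prod_{j>i}\frac{p_j}{p_j-1}.$$
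For $j\ge2$ we have $p_j\ge2j-1$, whence
$$\frac{p_j}{p_j-1}\le\frac{2j-1}{2j-2}\le\sqrt{\frac{2j-1}{2j-3}}.$$
So the sum in the lemma is less than
$$\sqrt{2r-1}\,\sum_{i=1}^r\frac1{\sqrt{2i-1}}.$$
For $i\ge2$ we have $1/\sqrt{2i-1}\le\sqrt{2i-1}-\sqrt{2i-3}$. Hence the last sum is at most $\sqrt{2r-1}$, and the lemma follows. $\square$

The merging step below comes from the work of Lemke and Kleitman [LK89] and Chung [C89] on zero-sum sequences.

*Proof of Theorem* 1.2. (i) Let $N$ be the least common multiple of $n_1,\ldots,n_k$, and write $\sigma(I)=\sum_{s\in I}m_s/n_s$. By a *block* we mean a pair $(I,d)$, where $I$ is a nonempty subset of $\{1,\ldots,k\}$ and $d$ is a positive divisor of $N$ with $d\,\sigma(I)\in\mathbb Z$. We call $d$ the *label* of the block.

Consider families $\mathcal F$ of blocks whose index sets are pairwise disjoint and which satisfy
$$\sum_{(I,d)\in\mathcal F}\frac1d\ge m.\tag{3.1}$$
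The blocks $(\{s\},n_s)$ form such a family, because $\sum_{s=1}^k1/n_s$ is the mean of $w_A$ over a period. Choose a family $\mathcal F$ of this kind whose labels have the least possible sum.

We claim that each label $d>1$ occurs fewer than $p=p(d)$ times in $\mathcal F$. Suppose instead that $(J_1,d),\ldots,(J_p,d)$ are distinct members of $\mathcal F$. Two of the $p+1$ integers
$$\sum_{j=1}^h d\,\sigma(J_j)\qquad(0\le h\le p)$$
are congruent modulo $p$. Hence there is a union $J$ of $t$ of the sets $J_j$, where $1\le t\le p$, such that $p\mid d\,\sigma(J)$. Replace these $t$ blocks by the single block $(J,d/p)$. The left-hand side of (3.1) changes by $(p-t)/d\ge0$, while the sum of the labels decreases. This contradiction proves the claim.

Let $\nu$ be the number of blocks in $\mathcal F$ with label $1$. Their index sets are pairwise disjoint, nonempty and integral. By (3.1), the claim and Lemma 3.1,
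$$\nu\ge m-\sum_{d\mid N,\ d>1}\frac{p(d)-1}{d}>m-(2r-1).$$
As $\nu$ is an integer, $\nu\ge m-2(r-1)$.

(ii) Put $r=2m-1$ and $M=\binom r{m-1}$, and choose distinct primes $p_1,\ldots,p_r>M$. Take the $m$-cover (2.1). Give each class $a(p_i)$ with $0<a<p_i$ the weight $1$, and give $0(P_T)$ the weight $\sum_{i\notin T}P_T/p_i$. Each weight is positive and coprime to its modulus, and for every index $s$ we have
$$\frac{m_s}{n_s}=\sum_{i:\ p_i\mid n_s}\frac1{p_i}.$$
Set $E_i=\{s:\ p_i\mid n_s\}$. It follows that $I$ is integral if and only if $p_i$ divides $|I\cap E_i|$ for every $i$.

Since there are only $p_i-1$ nonzero classes modulo $p_i$, every nonempty integral set selects at least one class $0(P_T)$. Let $I$ and $I'$ be nonempty integral sets, selecting $0(P_T)$ and $0(P_{T'})$ respectively. As $|T\cup T'|\le2m-2<r$, there is an index $i\notin T\cup T'$. Both $I$ and $I'$ meet $E_i$, so each of them contains at least $p_i$ elements of $E_i$. But
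$$|E_i|\le p_i-1+M<2p_i.$$
Therefore $I\cap I'\ne\emptyset$. $\square$
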